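\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{quest}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Exotic links of Mazur manifolds]{Exotic links of Mazur manifolds in indefinite 4-manifolds and in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed 4-manifold with $b_2>0$ that can be built without 1- and 3-handles, such as $S^2\times S^2$ or the K3 surface. We show that every Mazur manifold is a component of a link in $Z$ which is split topologically but not smoothly, and whose components are smoothly standard. We also construct a satellite operation that turns links of 2-spheres in $S^4$ into links of Mazur manifolds without changing whether they are split, in either category. It gives pairwise non-split links with any number of components. Granting a recently announced exotic 2-knot, it also gives exotic Brunnian links of Mazur manifolds in $S^4$.
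\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the gap between smooth and topological 4-manifolds is carried by contractible pieces. Akbulut \cite{Akbulut} found a contractible 4-manifold with a boundary diffeomorphism that extends only as a homeomorphism, and the cork theorem \cite{CFHS,Matveyev} says that regluing such pieces relates all smooth structures on a closed, simply connected 4-manifold. The simplest examples are the \textit{Mazur manifolds} \cite{Mazur}: contractible manifolds, other than $B^4$, with one handle of each index $0$, $1$ and $2$. Prompted by work of Golla and Marengon on links of spheres \cite{GM}, Nersisyan \cite{Ner} began the study of how Mazur manifolds can link one another.

A \textit{link} of Mazur manifolds in a 4-manifold $Z$ is a smooth embedding of their disjoint union. It is \textit{smoothly (topologically) split} if its complement contains a smooth (locally flat) $S^3$ with components on both sides. We call it \textit{exotic} if it is split topologically but not smoothly. Theorem~1 of \cite{Ner} gives non-split 2-component links in $S^4$. Theorem~2 of \cite{Ner} gives exotic links with smoothly standard components in the definite manifolds $\#^n\CP^2$ and $\#^n\overline{\CP^2}$, for $n\geq1$. The following problems were left open.

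\begin{quest}[{\cite[Section 7]{Ner}}]\label{Q}
Is there a link of Mazur manifolds which is
\begin{enumerate}
\item[(a)] exotic, in $S^2\times S^2$?
\item[(b)] exotic, in $S^4$?
\item[(c)] pairwise non-split, in $S^4$, with more than two components?
\item[(d)] non-split, in $S^4$, and of the form $M\sqcup M$, with both copies oriented alike?
\end{enumerate}
\end{quest}

Our first theorem removes the definiteness of the ambient manifold. Standard embeddings and links are recalled in Section~\ref{sec:standard}.

\begin{theorem}\label{thm1}
Let $Z$ be a closed, connected, oriented, smooth 4-manifold with $b_2(Z)>0$ that has a handle decomposition without 1- and 3-handles. For every Mazur manifold $M$ there are a Mazur manifold $M'$ and an exotic link
$$L: M\sqcup -M'\hookrightarrow Z.$$
The link is topologically standard, and both components are smoothly standard.
\end{theorem}

The hypothesis holds for $S^2\times S^2$, which answers Question~\ref{Q}(a). It also holds for $\CP^2$ and K3 \cite{GS}, and is preserved by connected sum and by reversing orientation. By Wall's theorem \cite{Wall}, it therefore holds for every closed, simply connected 4-manifold after enough stabilizations by $S^2\times S^2$. In particular, there is no restriction on $b^+$ or $b^-$.

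\subsection{Link complements}
As in \cite[Section 1.1]{Ner}, comparing $L$ with the unlink produces exotica of a more familiar kind.

\begin{cor}\label{cor1}
With $Z$, $M$ and $M'$ as in Theorem~\ref{thm1}, the complement of $L$ is homeomorphic but not diffeomorphic to $(-M)\#Z\#M'$. Moreover, $M$ has a smooth embedding in $M'\#Z$ whose image lies in the interior of a locally flat 4-ball, but of no smooth 4-ball.
\end{cor}

\subsection{Satellite links in \texorpdfstring{$S^4$}{S4}}
Our links in $S^4$ come from a different construction. Fix an embedding of a Mazur manifold $P$ in the interior of $S^2\times D^2$. Let $\Lambda=S_1\sqcup\dots\sqcup S_m$ be a smooth link of 2-spheres in $S^4$. Identifying a tubular neighborhood of each $S_i$ with $S^2\times D^2$ gives a \textit{satellite link} $P(\Lambda)$. Its components are copies of $P$ or $-P$, according to the orientations of the identifications, which we may choose freely.

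\begin{theorem}\label{thm2}
There are a Mazur manifold $P$ and an embedding $P\hookrightarrow S^2\times D^2$ with the following property. For every smooth link of 2-spheres $\Lambda\subset S^4$, the satellite $P(\Lambda)$ is smoothly split if and only if $\Lambda$ is smoothly split, and it is topologically split if and only if $\Lambda$ is topologically split.
\end{theorem}

This answers parts (c) and (d) of Question~\ref{Q}.

\begin{cor}\label{cor2}
For every $m\geq2$ and every choice of signs there is a link $\pm P\sqcup\dots\sqcup\pm P\hookrightarrow S^4$ with $m$ components, no two of which form a topologically split link.
\end{cor}

Theorem~\ref{thm2} also reduces part (b) to the corresponding question for spheres, which was posed in \cite{GM}. A preprint of OpenAI \cite[Theorems 1.1 and 1.2]{OpenAI} asserts the following statement, which we quote in the form used by Niu \cite{Niu}.
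\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{There is a smooth 2-knot in $S^4$ whose complement has fundamental group $\BZ$ and is not diffeomorphic to $S^1\times\BR^3$.}
\end{equation}
From \eqref{star}, Niu deduces that there are exotic Brunnian links of 2-spheres. Combining this with Theorem~\ref{thm2} gives the following.

\begin{theorem}\label{thm3}
Assume \eqref{star}. For every $m\geq2$ and every choice of signs there is an exotic link $\pm P\sqcup\dots\sqcup\pm P\hookrightarrow S^4$ with $m$ components. Its components lie in pairwise disjoint locally flat 4-balls, and the components of each proper sublink lie in pairwise disjoint smooth 4-balls.
\end{theorem}

The case $m=2$ is a positive answer to Question~\ref{Q}(b), subject to \eqref{star}. We have not verified the recent preprints \cite{OpenAI,Niu}, and Theorem~\ref{thm3} is the only result that uses them. Unlike in Theorem~\ref{thm1}, the components in Theorem~\ref{thm3} are knotted, so the links are topologically split but not topologically standard.

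\subsection{Methods and earlier work}
As in \cite{Ner}, we obstruct a smooth splitting by showing that the link complement induces a Heegaard Floer map which cannot factor through $S^3$. The cobordisms in \cite{Ner} are negative definite, and their maps are controlled by the exact triangle of Akbulut and Karakurt \cite{AK}. To allow $b^+>0$, we show that the meridian of the 2-handle of a Mazur manifold behaves, with respect to two Floer classes, like a Legendrian knot with $\tb=0$. This uses the $\tau$ invariants of Hedden and Raoux \cite{HR1,HR2} and an observation of Livingston \cite{Liv2} about reversing a knot. Winding a Kirby diagram of $Z$ around the meridian then makes its 2-handles behave like Stein handles. Raising $\tb$ by winding goes back to Akbulut and Matveyev \cite{AM}. For other restrictions on knots with an $S^1\times S^2$ surgery, see \cite{CT,HL}.

The manifold $P$ comes from the construction of knotted contractible manifolds by Lickorish \cite{Lickorish} and Livingston \cite{Liv1}. We arrange for its complement to carry a small cancellation presentation. A theorem of Corson \cite{Corson} then exhausts a cover of the complement by 1-handlebodies, which lets us transplant a splitting sphere. Niu \cite{Niu} also studies satellites by passing to covers, though in a different way.

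\medskip
\textbf{Conventions.} Manifolds are oriented, $-X$ is $X$ with the opposite orientation, and $\cong$ denotes an orientation-preserving diffeomorphism. The complement of a codimension-zero submanifold is taken to be compact. The reverse of a knot $J$ is $J^r$. Floer homology has coefficients in $\BF=\BZ/2$.

\medskip
\textbf{Organization.} Section~\ref{sec:prelim} builds links from Kirby diagrams and lists the Floer theory we need. Section~\ref{sec:meridian} studies the meridian of a Mazur manifold, and Section~\ref{sec:closed} proves Theorem~\ref{thm1}. Section~\ref{sec:satellite} proves Theorems~\ref{thm2} and~\ref{thm3}, independently of the earlier sections. Section~\ref{sec:questions} records what remains open.

\section{Standard links and cobordism maps}\label{sec:prelim}

\subsection{Links from Kirby diagrams}\label{sec:standard}
Let $H=S^1\times B^3$. For a framed knot $K\subset\partial H=S^1\times S^2$ generating first homology, write $M(K)=H\cup h_K$, where $h_K$ is a 2-handle along $K$. The double of $M=M(K)$ is $S^4$ \cite{Mazur}. Hence $M$ embeds in a 4-ball, and so in any $Z$, with complement $(-M)\#Z$. An embedding is \textit{standard} if it is isotopic to this one. A link is \textit{standard} if it is isotopic to the \textit{unlink}, which consists of such embeddings in disjoint balls. Both notions have a smooth and a topological version.

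\begin{prop}[{\cite[Propositions 2.12 and 2.16]{Ner}}]\label{criteria}
Let $Z$ be smooth, closed and simply connected. A smooth embedding $M\hookrightarrow Z$ is smoothly standard if its complement is diffeomorphic to $(-M)\#Z$ relative to the boundary. A link of Mazur manifolds in $Z$ is topologically standard if its complement is simply connected.
\end{prop}

Suppose that $Z$ is obtained from $B^4$ by attaching 2-handles along a framed link and then a 4-handle. A \textit{local diagram} of $Z$ is a framed link $\Lambda\subset S^1\times S^2\setminus K$ that lies in a 3-ball of $S^1\times S^2$ and is isotopic there to this framed link. The ball is allowed to meet $K$, so $\Lambda$ may link $K$ in any way.

\begin{lem}\label{local}
Let $\Lambda$ be a local diagram of $Z$, and let $W$ be the trace of surgery on $\Lambda\subset\partial M$. Then $W$ is a cobordism from $\partial M$ to $\partial M'$ for some $M'=M(K')$, and relative to the boundaries,
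$$M\cup W\cong M'\#Z,\qquad W\cup -M'\cong(-M)\#Z.$$
Thus $W$ is the complement of a link $M\sqcup-M'\hookrightarrow Z$ with smoothly standard components.
\end{lem}

\begin{proof}
The trace $C$ of surgery on $\Lambda\subset S^1\times S^2$ is $(S^1\times S^2\times I)\#Z$. This identifies its outgoing end with $S^1\times S^2$, in which $K$ becomes a framed knot $K'$. It generates first homology, since it is homotopic to $K$ in $C$. Attaching the 2-handles in the other order gives
$$M\cup W=H\cup C\cup h_{K'}\cong M'\#Z.$$
Now turn $C$ upside down and reverse its orientation. The result is a trace $(S^1\times S^2\times I)\#-Z$ taking $K'$ back to $K$, so the same argument gives $M'\cup-W\cong M\#-Z$. This is the second formula. Finally, $M\cup W\cup-M'\cong(M'\cup-M')\#Z\cong Z$, and Proposition~\ref{criteria} applies to each component.
\end{proof}

\subsection{Heegaard Floer homology}
For a cobordism $W$ from $Y_1$ to $Y_2$, let $F_W:\HF(Y_1)\to\HF(Y_2)$ be the sum of the maps $F_{W,\mathfrak s}$ over all spin$^c$ structures. When $b_1(W)=0$, these maps do not depend on a choice of path between the basepoints \cite{Zemke}. We regard a 4-manifold with connected boundary as a cobordism from or to $S^3$ by removing a ball.

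For a null-homologous knot $J\subset Y$ and a nonzero class $\alpha\in\HF(Y)$, let $\tau_\alpha(J)$ be the lowest level of the Alexander filtration that contains a cycle representing $\alpha$ \cite{HR1}. We use the following facts.

\begin{enumerate}
\item[(F1)] The maps $F_W$ are functorial. Viewing $W$ as a cobordism from $-Y_2$ to $-Y_1$ replaces $F_W$ by its transpose \cite{OStri}.

\item[(F2)] For a knot $J$ in a homology sphere $Y$ and an integer $f$, the 2-handle maps form an exact triangle \cite{OSprop}
$$\HF(Y)\to\HF(Y_f(J))\to\HF(Y_{f+1}(J))\to\HF(Y).$$

\item[(F3)] Let $W$ be the trace of surgery on a link in a 3-ball of $Y$, where the link is Legendrian in the standard $S^3$ and has framings $\tb-1$. Then $F_W$ is injective. Indeed, if $X$ is the corresponding Stein domain, then $F_W(x)=x\otimes F_X(1)$ by the K\"unneth formula for cobordisms \cite[Section 3]{HR1}. The transpose of $F_X$ sends the contact class of $\partial X$ to the generator of $\HF(S^3)$ \cite{OScontact,LS}, so $F_X(1)\neq0$.

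\item[(F4)] Suppose $F_{W,\mathfrak s}(\alpha)=\beta\neq0$, and let $\Sigma\subset W$ be a connected, oriented, smooth cobordism between null-homologous knots $J_1\subset Y_1$ and $J_2\subset Y_2$. Then \cite[Theorem 1]{HR1}
$$\langle c_1(\mathfrak s),[\Sigma]\rangle+[\Sigma]^2+2\bigl(\tau_\beta(J_2)-\tau_\alpha(J_1)\bigr)\leq2g(\Sigma).$$

\item[(F5)] Let $J'$ be the satellite of a knot $J$ in a homology sphere, formed with the Seifert framing, whose pattern is a connected closed $p$-braid of writhe $\omega$. Then $|2\tau_\alpha(J')-2p\tau_\alpha(J)-\omega|\leq p-1$ for every nonzero $\alpha$ \cite[Section 1]{HR2}. For the $(p,-1)$-cable we have $\omega=1-p$, so $\tau_\alpha(J_{p,-1})\leq p\,\tau_\alpha(J)$.
\end{enumerate}

It will be convenient to write
$$t_\alpha(J)=\tau_\alpha(J)+\tau_\alpha(J^r).$$

\begin{lem}\label{vanish}
Let $J$ be a knot in a homology sphere $Y$, and let $W$ be the trace of $f$-surgery on $J$. If $t_\alpha(J)<f$, then $F_W(\alpha)=0$.
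\end{lem}

\begin{proof}
Suppose $F_{W,\mathfrak s}(\alpha)\neq0$ for some $\mathfrak s$. Puncturing the core disc gives an annulus of square $f$ from $J$ to an unknot, whose $\tau$ invariants vanish. Apply (F4) to this annulus with each of its two orientations and add. The Chern class terms cancel, leaving $f\leq t_\alpha(J)$.
\end{proof}

In particular, $F_{\CP^2}=0$. The next lemma uses the observation of Livingston \cite{Liv2} that a knot and its reverse are closer than the obvious bound suggests.

\begin{lem}\label{reverse}
Let $J$ be a knot of genus $g\geq1$ in a homology sphere $Y$. Then $|\tau_\alpha(J)-\tau_\alpha(J^r)|\leq2g-1$ for every nonzero $\alpha$.
\end{lem}

\begin{proof}
Take a genus $g$ Seifert surface $\Sigma\subset Y\times\{1/2\}$, with normal disc bundle $\Sigma\times D^2\subset Y\times I$. Choose $\phi:\Sigma\to S^1$ that is constant near the boundary and nonzero in $H^1(\Sigma;\BZ/2)$. Then
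$$\{(x,z)\in\Sigma\times D^2: z^2=\phi(x)/4\}$$
is an embedded, connected double cover of $\Sigma$. It has two boundary circles and genus $2g-1$. Choose the boundary value of $\phi$ so that these circles are displaced from $J$ in the $I$ direction. Extending one down and the other up by product annuli gives a cobordism between $J^r$ and $J$ in $Y\times I$. Now apply (F4) with both orientations.
\end{proof}

\section{The meridian of a Mazur manifold}\label{sec:meridian}

Let $M=M(K)$ be a Mazur manifold, $Y=\partial M$, and $\mu\subset Y$ a meridian of $K$. Let $M_j$ be obtained from $M$ by adding $j$ to the framing of $K$.

The knot $\mu$ bounds the cocore disc in $M$. It normally generates $\pi_1(Y)$, since the quotient by $\mu$ is $\pi_1(S^1\times S^2)/[K]=1$. Surgery on $\mu$ with the framing of the meridian disc of $K$ gives $S^1\times S^2$. Hence this framing is the Seifert framing, and
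$$Y_0(\mu)=S^1\times S^2,\qquad Y_{-1/j}(\mu)=\partial M_j.$$
The genus $g$ of $\mu$ is positive. Otherwise $K$ would meet a sphere exactly once, the handles would cancel, and $M$ would be $B^4$.

Put $\theta_M=F_M(1)\in\HF(Y)$ and $\epsilon_M=F_{-M}:\HF(Y)\to\BF$. Since the double of $M$ is $S^4$, we have $\epsilon_M(\theta_M)=1$. Applying (F4) to the cocore disc in $-M$ therefore gives
\begin{equation}\label{thetatau}
\tau_{\theta_M}(\mu)\geq0.
\end{equation}
Let $G_M:\HF(Y)\to\HF(\partial M_1)$ be the map induced by $(-1)$-surgery on $\mu$. The following is a version of \cite[Proposition 1.2]{AK}. Its proof applies to every $M(K)$, including $B^4$.

\begin{lem}\label{kernel}
The kernel of $G_M$ is spanned by $\theta_M$, and $\dim\HF(\partial M_j)$ does not depend on $j$.
\end{lem}

\begin{proof}
By (F2) there is an exact triangle
$$\HF(Y)\xrightarrow{G_M}\HF(\partial M_1)\xrightarrow{a}\HF(S^1\times S^2)\xrightarrow{b}\HF(Y).$$
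The map $b$ is induced by the 2-handle of $M$, so its image contains $\theta_M\neq0$. The map $a$ is induced by the 2-handle of $-M_1$ turned upside down, so $\epsilon_{M_1}\neq0$ factors through it. Since $\rk a+\rk b=\dim\HF(S^1\times S^2)=2$, both ranks equal one. Thus $G_M$ has kernel $\langle\theta_M\rangle$ and a one-dimensional cokernel. The same holds for each $M_j$.
\end{proof}

\begin{lem}\label{extreme}
For $Y^*=Y$ or $Y^*=-Y$, there are nonzero classes $\alpha,\alpha'\in\HF(Y^*)$ with $\tau_\alpha(\mu)=-g$ and $\tau_{\alpha'}(\mu^r)=-g$.
\end{lem}

\begin{proof}
The filtered homotopy type of the knot complex does not depend on the orientation of the knot \cite{OSknot}. So it suffices to find one of the two classes.

Let $C$ be a reduced model of $CFK^\infty(Y,\mu)$, with the usual filtrations $i$ and $j$. The part $C\{i,j\}$ in a single bifiltration level vanishes for $|j-i|>g$, and $C\{0,g\}\neq0$ by genus detection \cite{Ni}. Let
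$$A=C\{\max(i,j-g+1)=0\},$$
and let $v:A\to C\{i=0\}$ and $h:A\to C\{j=g-1\}$ be the natural maps. The mapping cone computing $\HF(Y_{1/n}(\mu))$ contains $n$ copies of $A$. Its differential on each copy consists of $v$, and of $h$ followed by a homotopy equivalence \cite{OSrat}. Hence
$$\dim\HF(Y_{1/n}(\mu))\geq n\dim(\ker v_*\cap\ker h_*)$$
for all $n>0$. The left side is constant by Lemma~\ref{kernel}, so $\ker v_*\cap\ker h_*=0$.

Choose a nonzero $x\in C\{0,g\}$. Since $C$ is reduced and vanishes for $j-i>g$, the cycle $\partial x$ lies in $C\{i\leq0,\,j\leq g-1\}$. Let $y$ be its image in $A$. Then $v(y)$ is the boundary of $x$ in $C\{i=0\}$, so $v_*[y]=0$. There are two cases.

Suppose $y=\partial y'$ in $A$. Then $x+v(y')$ is a cycle in $C\{i=0\}$, and $v(y')$ lies in $j\leq g-1$. Thus the projection $H_*(C\{i=0\})\to C\{0,g\}$ is nonzero. The filtered complex of $\mu\subset-Y$ is dual to that of $\mu\subset Y$, so its filtration level $-g$ contains a cycle that is nonzero in $\HF(-Y)$. We take $Y^*=-Y$.

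Suppose instead that $[y]\neq0$. Then $h_*[y]\neq0$. The element $x$ is a cycle in $C\{j=g\}$, and $h_*[y]$ is the image of $[x]$ under the connecting map of
$$0\to C\{j=g-1\}\to C\{g-1\leq j\leq g\}\to C\{j=g\}\to0.$$
So $[x]\neq0$ in $H_*(C\{j=g\})$. After translation, $x$ is a homologically nontrivial cycle of $C\{j=0\}$ in the level $i=-g$. This complex, filtered by $i$, is the filtered complex of $\mu^r\subset Y$. We take $Y^*=Y$.
\end{proof}

We now fix notation for the rest of the proof of Theorem~\ref{thm1}. Choose a ball $B=D^2\times[0,2]$ in $S^1\times S^2$ that meets $K$ in $\{0\}\times[0,2]$. Let $\mathcal T$ be the solid torus obtained from $B$ by deleting a neighborhood of this arc. Then $\mathcal T$ is a neighborhood of $\mu$ in $Y$, and linking numbers of curves in $\mathcal T$ are the same in $B$ as in $Y$. Let $c\subset\mathcal T$ be a $(3,1)$-cable of $\mu$ below the level $D^2\times\{1\}$, and let $\mu'\subset\mathcal T$ be a horizontal meridian of $K$ above that level. Note that $c$ is unknotted in $B$.

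\begin{prop}\label{ranktwo}
After replacing $M$ by $-M$ if necessary, the following holds. The trace $V$ of $(+1)$-surgery on $c$ and $(-1)$-surgery on $\mu'$ satisfies $\rk F_V\geq2$.
\end{prop}

\begin{proof}
Choose the orientation of $M$ so that Lemma~\ref{extreme} gives classes $\alpha,\alpha'\in\HF(-Y)$. We claim that they are distinct. If they were equal, then $t_\alpha(\mu)=-2g<-1$, so $G_{-M}(\alpha)=0$ by Lemma~\ref{vanish}. Lemma~\ref{kernel} would give $\alpha=\theta_{-M}$, contradicting \eqref{thetatau}. Being distinct and nonzero, $\alpha$ and $\alpha'$ are linearly independent over $\BF$.

By Lemma~\ref{reverse}, $t_\alpha(\mu)\leq-g+(g-1)=-1$, and likewise for $\alpha'$. In $-Y$ the knot $c$ is the $(3,-1)$-cable of $\mu$, and $c^r$ is the $(3,-1)$-cable of $\mu^r$. So (F5) gives
$$t_\alpha(c)\leq-3,\qquad t_{\alpha'}(c)\leq-3.$$
By Lemma~\ref{vanish}, both classes are killed by $(-2)$-surgery on $c\subset-Y$. By (F2), they lie in the image of
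$$\HF((-Y)_{-1}(c))\to\HF(-Y).$$
This map is the transpose of $F_{V_c}$, where $V_c$ is the trace of $(+1)$-surgery on $c\subset Y$. Hence $\rk F_{V_c}\geq2$.

The $(+1)$-framed knot $c$ is a local diagram of $\CP^2$. By Lemma~\ref{local}, the cobordism $V_c$ ends at $\partial M''$ for some $M''=M(K'')$, and $V_c\cup-M''\cong(-M)\#\CP^2$. Since $F_{\CP^2}=0$, we get $\epsilon_{M''}\circ F_{V_c}=0$. So $\theta_{M''}$ is not in the image of $F_{V_c}$. The meridian disc of $\mu'$ misses $c$, so $\mu'$ is a meridian of $K''$ and $F_V=G_{M''}\circ F_{V_c}$. By Lemma~\ref{kernel}, $G_{M''}$ is injective on the image of $F_{V_c}$.
\end{proof}

\section{2-component links in closed 4-manifolds}\label{sec:closed}

The plan is to place a diagram of $Z$ in a neighborhood of $c$, so that it becomes a Legendrian surgery diagram once the handles of $V$ are attached.

Let $J^1S^1=S^1\times\BR^2$ have its standard contact structure, so that Legendrian links are drawn as fronts in $S^1\times\BR$. Drawing $S^1\times\BR$ as an annulus in the plane, with the upward direction pointing outward, gives the \textit{untwisted embedding} of $J^1S^1$ in $S^3$. Under this embedding, the contact framing of a component is its writhe minus half its number of cusps. We denote this number by $\tb$.

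\begin{lem}\label{legendrian}
Let $\Lambda\subset S^3$ be a framed link. There is a Legendrian link in $J^1S^1$ which, with framings $\tb-1$, is carried to $\Lambda$ by the untwisted embedding. The winding numbers of its components can be taken to be powers of $3$.
\end{lem}

\begin{proof}
Start with a front for $\Lambda$ in a small square, and modify the components in turn. To modify one, draw the closure $O_N$ of the braid $\sigma_1\cdots\sigma_{N-1}$ above the current front. This is a front with $N-1$ positive crossings and no cusps. Join its lowest strand to the chosen component by an orientation-compatible band that runs downward, passing over everything in its way.

In $S^3$, the knot $O_N$ is trivial, and the band crosses a sphere separating $O_N$ from the rest of the link exactly once. So the link type in $S^3$ is unchanged. The new diagram can be made a front by local changes to the chosen component near the band, using a number of cusps and crossings that does not depend on $N$. The new component has winding number $N$, and its $\tb$ tends to infinity with $N$. The other components are unaffected. At each step take $N$ to be a large power of $3$. Finally, add zigzags to lower each $\tb$ to the required value.
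\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Lambda$ be a Kirby diagram of $Z$, with framings $f_1,\dots,f_n$, where $n=b_2(Z)$. It suffices to find a local diagram of $Z$ whose trace $W$ satisfies
\begin{equation}\label{goal}
\pi_1(W)=1,\qquad \rk F_W\geq2.
\end{equation}
Indeed, Lemma~\ref{local} then gives a link $M\sqcup-M'\hookrightarrow Z$ with smoothly standard components and complement $W$. It is topologically standard by Proposition~\ref{criteria}, and hence topologically split. A smooth splitting sphere would factor $F_W$ through $\HF(S^3)=\BF$, which the rank forbids. For the same reason $M'$ is not $B^4$.

The statement of the theorem is unchanged if we reverse the orientations of both $M$ and $Z$. If $n=1$, then $\Lambda$ is a $(\pm1)$-framed unknot \cite{GL}, and we may assume the framing is $-1$. Take the local diagram $\mu$. Its trace is simply connected and induces $G_M$. Proposition~\ref{ranktwo} shows that $\dim\HF(Y)\geq2$. This dimension is odd, so $\rk G_M\geq2$ by Lemma~\ref{kernel}. This case is also contained in \cite[Theorem 2]{Ner}.

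From now on, assume that $n\geq2$ and that the conclusion of Proposition~\ref{ranktwo} holds for $M$.

\medskip
\textit{Step 1: a larger cobordism.} Apply Lemma~\ref{legendrian} to $\Lambda$ with the framings $f_1+1,f_2,\dots,f_n$. Let $N_1,\dots,N_n$ be the resulting winding numbers. Let $c'$ be the push-off of $c$ along the framing $+1$. Place the framed Legendrian link in a thin neighborhood of $c'$, using the Seifert framing of $c'$, and call the result $\Lambda'\subset\mathcal T$. Let $W^+$ be the trace of surgery on $c\cup\mu'\cup\Lambda'\subset Y$, where $c$ and $\mu'$ have framings $+1$ and $-1$.

Attach the handles along $c$ and $\mu'$ first, forming $V$. In the outgoing end of $V$, the curve $c'$ bounds a meridian disc of the solid torus glued in along $c$. This disc induces the framing that was $+1$ in $Y$. So the neighborhood of $c'$ is now an unknotted solid torus in a 3-ball, embedded with framing $-1$. Such a solid torus is a standard neighborhood of the Legendrian unknot with $\tb=-1$. Thus $\Lambda'$ is a Legendrian surgery diagram in this ball. By (F3) and Proposition~\ref{ranktwo},
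$$\rk F_{W^+}=\rk F_V\geq2.$$

\textit{Step 2: the local diagram.} Slide the first component of $\Lambda'$ over $\mu'$. Use a band in $\mathcal T$ that crosses the level $D^2\times\{1\}$ once and is straight above it. Call the resulting framed link $\Lambda''$, and let $W$ be the trace of surgery on $\Lambda''\subset Y$ alone.

Since $c'$ is unknotted in $B$, the link $\Lambda'$ is isotopic in $B$ to $\Lambda$ with the first framing raised by one. Within $B$, the slide is a connected sum with a split $(-1)$-framed unknot. Hence $\Lambda''$ is a local diagram of $Z$. Also, $W^+$ is obtained from $W$ by attaching the handles along $c$ and $\mu'$. So $F_{W^+}$ factors through $F_W$, and $\rk F_W\geq2$.

\medskip
\textit{Step 3: the fundamental group.} The first two components of $\Lambda''$ are homotopic in $\mathcal T$ to $\mu^{3N_1\pm1}$ and $\mu^{3N_2}$. These exponents are coprime, because $N_2$ is a power of $3$. So $\mu$ is trivial in $\pi_1(W)$. The group $\pi_1(W)$ is a quotient of $\pi_1(Y)$, which is normally generated by $\mu$. This proves \eqref{goal}.
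\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The complement of the unlink is $(-M)\#Z\#M'$, and it is homeomorphic to $W$ because $L$ is topologically standard. It contains a smooth $S^3$ separating its boundary components, while $W$ does not. For the second statement, use the inclusion $M\subset M\cup W\cong M'\#Z$. The topological isotopy to the unlink provides a locally flat ball around $M$. The boundary of a smooth ball around $M$ would split $L$.
\end{proof}

\section{Satellites of links of 2-spheres}\label{sec:satellite}

\subsection{The pattern}
Consider the following words in the free group on $x$ and $y$:
\begin{align*}
r_1&=x\,y\;x^2y\,x^3y^{-1}\,x^4y\,x^5y^{-1}\,x^6y\,x^7y^{-1},\\
r_2&=x^8y\,x^{-9}y^{-1}\,x^{10}y\,x^{-11}y^{-1}\,x^{15}y\,x^{-12}y^{-1},\\
r_3&=x^{16}y\,x^{17}y\,x^{18}y\,x^{19}y\,x^{20}y\,x^{21}y.
\end{align*}
Deleting the letters $x^{\pm1}$ turns $r_1$ into $y(yy^{-1})^3$ and $r_2$ into $(yy^{-1})^3$. The exponent sum of $x$ in $r_2$ is $1$. Let $\Gamma=\langle x,y\mid r_1,r_2,r_3\rangle$, and let $\widetilde{\mathcal K}$ be the universal cover of the presentation complex $\mathcal K$.

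\begin{lem}\label{collapse}
Every finite subcomplex of $\widetilde{\mathcal K}$ collapses to a graph. The group $\Gamma$ is nontrivial.
\end{lem}

\begin{proof}
The exponents of $x$ displayed above have distinct absolute values. So no relator is a proper power, and each subword $y^{\pm1}x^ky^{\pm1}$ occurs in only one place among the cyclic relators and their inverses. A piece, in the sense of small cancellation theory, therefore contains at most one letter $y^{\pm1}$. Each relator has at least six such letters, so the presentation satisfies $C(6)$.

A $C(6)$ presentation without proper powers admits no reduced spherical diagram, that is, it is diagrammatically reducible \cite{Gersten}. By Corson's theorem \cite[Theorem 2.1]{Corson}, a 2-complex is diagrammatically reducible if and only if every finite subcomplex of its universal cover collapses to a graph. This proves the first claim. If $\Gamma$ were trivial, then $\mathcal K$ itself would collapse to a graph, which is impossible since $\chi(\mathcal K)=2$.
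\end{proof}

We realize $r_1$ and $r_2$ by a link. Let $x\cup y\subset S^3$ be an unlink with disjoint spanning discs $D_x$ and $D_y$. Start with a meridian $\rho_1$ of $y$ and a small unknot $\rho_2$. Push fingers of these curves through $D_y$, so that their intersections with $D_y$ spell $y(yy^{-1})^3$ and $(yy^{-1})^3$. Next, insert the letters $x^{\pm1}$ one at a time. To do so, push a finger from the required position, along an arc missing the discs and the curves, and across the circle $x$. In the end, the intersections of $\rho_i$ with $D_x\cup D_y$ spell $r_i$ letter by letter. All of these moves are isotopies once $x$ is forgotten. So $y\cup\rho_1\cup\rho_2$ is still the split union of the Hopf link $y\cup\rho_1$ and the unknot $\rho_2$.

Write $S^4=B^4_+\cup B^4_-$. Push $D_x$ and $D_y$ into $B^4_+$, and push disjoint spanning discs of $\rho_1$ and $\rho_2$ into $B^4_-$. As in \cite{Lickorish}, this gives a decomposition
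$$S^4=X\cup P.$$
Here $X$ has dotted circles $x,y$ and $0$-framed 2-handles $\rho_1,\rho_2$. Up to orientation, $P$ has dotted circles $\rho_1,\rho_2$ and $0$-framed 2-handles $x,y$.

In $P$, the 2-handle $y$ cancels the 1-handle $\rho_1$. The remaining 2-handle runs algebraically once over the remaining 1-handle, since $\operatorname{lk}(x,\rho_2)=\pm1$ and $\operatorname{lk}(y,\rho_2)=0$. So $P$ is contractible. It is not a ball, because its complement has fundamental group $\langle x,y\mid r_1,r_2\rangle$, which surjects onto $\Gamma\neq1$. Thus $P$ is a Mazur manifold.

Let $\gamma$ be an embedded circle spelling $r_3$ in the interior of the 1-handlebody of $X$, and let $T$ be a thin tubular neighborhood of $\gamma$. Every circle in $S^4$ is unknotted, so we may identify
$$N=S^4\setminus\Int T$$
with $S^2\times D^2$. The inclusion $P\subset\Int N$ is our pattern. Let $S_0=S^2\times\{0\}$ be the core of $N$.

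\subsection{A cover of the complement}
Let $\widetilde X\to X$ be the regular cover with group $\Gamma$. The preimage of $T$ is a disjoint union of copies $T_g$ of $T$, indexed by $g\in\Gamma$. Let $\gamma_g$ be the core of $T_g$. The lifted handles of $X$ correspond to the cells of $\widetilde{\mathcal K}$, except for the 2-cells of type $r_3$. Those cells correspond to the circles $\gamma_g$.

\begin{lem}\label{exhaust}
Let $A\subset\Int\widetilde X$ be compact, and let $\mathcal G\subset\Gamma$ be finite and nonempty. There is a compact submanifold $U\subset\widetilde X$ whose interior contains $A$ and the $T_g$ with $g\in\mathcal G$, such that $U$ is obtained from $\bigsqcup_{g\in\mathcal G}T_g$ by attaching 1-handles and then a boundary collar.
\end{lem}

\begin{proof}
Choose a finite connected subcomplex $\mathcal C\subset\widetilde{\mathcal K}$ with two properties. It contains every cell whose handle meets $A$ or some $T_g$ with $g\in\mathcal G$. Its 2-cells of type $r_3$ are exactly those indexed by $\mathcal G$. Let $U$ be the union of the handles corresponding to cells of $\mathcal C$.

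By Lemma~\ref{collapse}, we can list the 2-cells of $\mathcal C$ as $d_1,\dots,d_k$ and find edges $e_1,\dots,e_k$ such that $\partial d_i$ runs over $e_i$ exactly once, and $\partial d_j$ misses $e_i$ for $j>i$. The attaching circles of $X$ spell the relators letter by letter, so these counts are geometric intersection numbers. Hence the 2-handles of $U$ cancel in this order against the corresponding 1-handles, and $U\cong\natural^l(S^1\times B^3)$ for some $l$.

Deleting the edges $e_i$ from the 1-skeleton $\mathcal C^{(1)}$ leaves a connected graph. Choose a maximal tree in this graph. The edges of $\mathcal C^{(1)}$ outside the tree form a basis of $\pi_1(\mathcal C^{(1)})$. By the triangular pattern above, replacing each $e_i$ by $\partial d_i$ gives another basis. The group $\pi_1(U)$ is the quotient by those $\partial d_i$ of types $r_1$ and $r_2$. So the circles $\gamma_g$ with $g\in\mathcal G$ represent, up to conjugacy, part of a basis of $\pi_1(U)$.

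Every automorphism of $\pi_1(U)$ is induced by a diffeomorphism \cite{LP}, and homotopic links of circles in a 4-manifold are isotopic. Hence the $\gamma_g$ are isotopic to the cores of distinct summands in a decomposition $U\cong\natural^l(S^1\times B^3)$. The lemma now follows from the uniqueness of tubular neighborhoods.
\end{proof}

The next proposition moves a simply connected set off a 2-knot, provided that it misses the satellite.

\begin{prop}\label{transplant}
Let $S\subset S^4$ be a smooth 2-knot with exterior $E$, and let $Q\subset\Int E$ be compact. Let $\Delta\subset S^4\setminus P(S)$ be a compact, simply connected topological 4-submanifold that is disjoint from $P(S)$ and satisfies
$$\Delta\cap Q\neq\emptyset,\qquad\partial\Delta\cap Q=\emptyset.$$
Then a neighborhood of $\Delta$ has a smooth embedding $e$ in $S^4\setminus S$ such that
$$e(\Delta)\cap Q\neq\emptyset,\qquad e(\partial\Delta)\cap Q=\emptyset.$$
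\end{prop}

\begin{proof}
Identify the tubular neighborhood of $S$ with $N$, so that $S=S_0$. The complement of $P(S)$ is obtained from $X$ by replacing $T$ with $E$. It therefore has a cover $\widetilde X_S$, obtained from $\widetilde X$ by replacing each $T_g$ with a copy $E_g$ of $E$. Let $Q_1\subset E_1$ be the copy of $Q$ indexed by the identity of $\Gamma$.

Since $\Delta$ is simply connected, it has a lift $\widetilde\Delta$ that meets $Q_1$. A small compact neighborhood $\mathcal N$ of $\widetilde\Delta$ projects injectively. It meets only finitely many of the $E_g$; let $\mathcal G$ be the set of their indices, which contains $1$. Apply Lemma~\ref{exhaust} to $\mathcal G$ and to $A=\mathcal N\setminus\bigcup_g\Int E_g$. Then $\mathcal N$ is a subset of the manifold $U_S$ obtained from $U$ by replacing $T_g$ with $E_g$ for $g\in\mathcal G$.

We first embed $U$ in $(N\cup T)\setminus S_0$. Send $T_1$ to $T$ by the covering map. For the other $T_g$, fix a small ball $B_0\subset\Int N$. Its complement $(N\cup T)\setminus\Int B_0$ is a 4-ball containing $T$. Embed copies $B_g$ of this 4-ball disjointly in $\Int N\setminus S_0$, preserving orientation, for $g\in\mathcal G\setminus\{1\}$. Send $T_g$ to the copy of $T$ in $B_g$. The complement of $S_0$ and of these images is connected. So, by Lemma~\ref{exhaust}, the embedding extends over $U$, one 1-handle at a time.

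Now replace the image of each $T_g$ by $E_g$. This embeds $U_S$ in a new closed manifold, which we identify. The replacement of $T$ turns $(N\cup T,S_0)$ into $(N\cup E,S_0)=(S^4,S)$. Each of the other replacements turns $B_g$ into $(N\cup E)\setminus\Int B_0$, which is again a smooth 4-ball. So the new manifold is diffeomorphic to $S^4$ by a map that is the identity near $S$ and on $E$.

We have obtained a smooth embedding $U_S\hookrightarrow S^4\setminus S$ that restricts to the identification $E_1=E$. The preimage of $Q$ is therefore exactly $Q_1$. Since $\widetilde\Delta$ meets $Q_1$ and $\partial\widetilde\Delta$ does not, composing the lift with this embedding gives $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose $\Lambda$ is split, in either category. A smooth ambient isotopy shrinks the tubular neighborhoods of its components until they miss the splitting sphere. So $P(\Lambda)$ is split in the same category.

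For the converse, we replace the components $P(S_i)$ by the spheres $S_i$ one at a time, keeping the link split. Suppose that $\Sigma\approx S^3$ splits the current link, and that $P(S_i)$ is one of its components. Let $Q$ be the union of the other components, which lies in the interior of the exterior of $S_i$. Let $\Delta$ be the closure of the side of $\Sigma$ that does not contain $P(S_i)$. It meets $Q$, and it is simply connected by van Kampen's theorem.

Proposition~\ref{transplant} gives a sphere $e(\Sigma)$ disjoint from $S_i\cup Q$. It bounds $e(\Delta)$, which meets $Q$ and misses $S_i$. So $e(\Sigma)$ splits $S_i\cup Q$. As $e$ is a smooth embedding of a neighborhood of $\Delta$, the new sphere is smooth or locally flat whenever $\Sigma$ is. After $m$ steps we obtain a splitting of $\Lambda$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor2}]
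We use parallel copies of a fibered 2-knot, as in \cite{GM}. Let $S_1,\dots,S_m$ be parallel copies of the 2-twist-spun trefoil, whose fiber is a punctured lens space $F$ of order $3$ \cite{Zeeman}. For $i\neq j$, the sphere $S_j$ represents the class of $\partial F$ in $\pi_2(S^4\setminus S_i)=\pi_2(F)$. This class is nonzero, because the universal cover of $F$ is $S^3$ with three balls removed.

Each side of a locally flat $S^3\subset S^4$ is contractible, so a splitting of $S_i\sqcup S_j$ would make this class vanish. By Theorem~\ref{thm2}, $P(S_i)\sqcup P(S_j)$ is not topologically split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Assuming \eqref{star}, Theorem A of \cite{Niu} gives, for every $m\geq2$, a smooth link $\Lambda$ of $m$ spheres in $S^4$ with three properties:
\begin{enumerate}
\item[(i)] $\Lambda$ is topologically ambiently isotopic to the unlink;
\item[(ii)] every proper sublink is smoothly isotopic to an unlink;
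\item[(iii)] no diffeomorphism of $S^4$ carries $\Lambda$ to the unlink.
\end{enumerate}
After shrinking the tubular neighborhoods, (i) and (ii) give the balls required for $P(\Lambda)$ and its proper sublinks. By Theorem~\ref{thm2}, it remains to check that $\Lambda$ is not smoothly split.

Suppose it is. Then
$$(S^4,\Lambda)\cong(\Omega',\Lambda')\#(\Omega'',\Lambda''),$$
where $\Lambda'$ and $\Lambda''$ are nonempty and $\Omega'\#\Omega''\cong S^4$. All connected sums here are formed away from the links. By (ii), both $(\Omega',\Lambda')\#\Omega''$ and $\Omega'\#(\Omega'',\Lambda'')$ are unlinks in $S^4$. Their connected sum is therefore an unlink. On the other hand, it is
$$(S^4,\Lambda)\#(\Omega'\#\Omega'')\cong(S^4,\Lambda).$$
This contradicts (iii).
\end{proof}

\section{Further questions}\label{sec:questions}

Neither construction reaches the strongest form of Question~\ref{Q}(b). The proof of Theorem~\ref{thm1} kills $\pi_1(\partial M)$ with the 2-handles of $Z$, so it needs $b_2(Z)>0$. The proof of Theorem~\ref{thm2} uses a cover of the complement of $P$, so it needs knotted components.

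\begin{quest}
Is there an exotic link of Mazur manifolds in $S^4$ with simply connected complement? Can some exotic link in $S^4$ be constructed without \eqref{star}?
\end{quest}

We also do not know how to treat 3-handles in Section~\ref{sec:closed}, since (F3) has no analogue for them.

\begin{quest}
Does Theorem~\ref{thm1} hold for every closed, simply connected, smooth 4-manifold with $b_2>0$?
\end{quest}

Finally, Corollary~\ref{cor2} concerns one particular manifold $P$, whereas \cite[Question 7.3]{Ner} can be asked for any ribbon pair.

\begin{quest}
Does every Mazur manifold embed in $S^2\times D^2$ so that Theorem~\ref{thm2} holds?
\end{quest}

\end{document}
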